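# Penalized Stump Ensembles Have No Phase of Exact Recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the number of variables is proportional to the sample size, the errors of the Lasso are known exactly. For additive models with infinite-dimensional components, only rates of convergence have been available. We derive the exact limit for independent covariates and a class of penalties that includes total variation and Sobolev norms. Each fitted component behaves like a univariate estimate in Gaussian white noise, with noise level and penalty fixed by two scalar equations. The limit gives the proportions of true and false discoveries, also when the penalty level is chosen from the data. For the $\ell_1$-penalized ensemble of all decision stumps, a noise variable is selected with a probability given by Kolmogorov's distribution. We also show that stumps have no Donoho–Tanner phase: at every linear sparsity level, the error stays bounded away from zero as the noise vanishes. For step functions with $k$ jumps in total and $n$ observations, this floor is $\exp\{-(1+o(1))n/k\}$ as the limiting ratio $k/n$ tends to zero.

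## 1. Introduction

Additive models are the usual first step beyond linear regression, and sums of decision stumps are among the most common ways of fitting them. With many covariates, one adds a penalty that smooths each component and sets most components to zero. Given responses $y_i$ and covariates $X_{ij}$, the estimate $\hat g(\lambda)=(\hat g_1,\dots,\hat g_p)$ minimizes

$$
L_\lambda(g)=\min_{\mu\in\mathbb R}\tfrac12|y-\mu\mathbf 1-Xg|^2+\lambda\sum_{j=1}^pR_j(g_j),\qquad (Xg)_i=\frac1{\sqrt n}\sum_{j=1}^pg_j(X_{ij}).\tag{1.1}
$$

Variable $j$ is *selected* if $\hat g_j\ne0$. With Sobolev norms as penalties, (1.1) is the additive COSSO [14], a form of multiple kernel learning. With total variation, it is the basic fused lasso additive model [19]. This is the Lasso over all stumps $1\{x_j\ge t\}$, whose path is closely related to boosting with small steps [22].

It is tempting to carry over to (1.1) what is known about the Lasso. If the signal is sparse enough to lie below the Donoho–Tanner curve, the error of the tuned Lasso vanishes with the noise [3, 4]. One might expect the same from stumps when the truth is itself a sparse sum of stumps. The theory of sparse additive models [10, 20, 21, 27] cannot decide this, because its bounds lose constants and logarithms that matter when $p$ and the sparsity are proportional to $n$. Existing exact theory does not apply either: the stump dictionary has about $np$ columns, which are non-Gaussian and almost collinear within each variable. Exact analysis beyond Gaussian designs is among the open directions listed in [15].

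This paper gives the exact asymptotics of (1.1) for independent covariates. We use them to compute its false discovery proportion, and to show that the expectation above is false.

## 2. The White Noise Limit

### 2.1 Proportional dimension and the model

Components are right-continuous functions on $[0,1)$ with integral zero and finite total variation $\mathrm{TV}$. We write $\|\cdot\|$ for the $L^2$ norm, so that $\|g\|\le\|g\|_\infty\le\mathrm{TV}(g)$. A *penalty* is a convex, positively homogeneous, $L^2$-lower semicontinuous map $R$ into $[0,\infty]$, with $R(0)=0$ and $R\ge\mathrm{TV}$.

We observe
$$y=Xf+\sigma z,\qquad\sigma>0,\qquad n/p\to\delta\in(0,\infty).$$
The $X_{ij}$ are i.i.d. uniform on $[0,1)$ and $z\sim N(0,I_n)$. The pairs $(R_j,f_j)$ are i.i.d. copies of $(R,F)$, where $R$ ranges over finitely many penalties and $R(F)\le\bar R$ for a constant $\bar R$. The covariates, the noise and these pairs are independent. The factor $n^{-1/2}$ in (1.1) keeps the total signal variance of order one.

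**Penalties.** The main examples are $\mathrm{TV}(g)$ and $\|g'\|$. Minimizers of (1.1) exist for both. For other penalties we assume that they exist. Uniqueness is never needed.

**Covariates.** The stump fit is invariant under increasing transformations, so the uniform law represents any continuous law. A covariate with finitely many levels is a step function of a uniform variable. It is covered by setting $R=\infty$ on functions that are not constant on the corresponding intervals.

### 2.2 Main result

Let $B$ be a Brownian motion independent of $(R,F)$, and let $B^\circ(t)=B(t)-tB(1)$. Then $\xi(g)=-\int B^\circ\,dg$ is white noise on the space of components. For $\tau,\alpha>0$ define

$$
\eta=\arg\min_g\ \tfrac12\|g-F\|^2-\tau\xi(g-F)+\alpha\tau R(g),\qquad w=\frac{\eta-F}{\tau}.\tag{2.1}
$$

This is the penalized estimate of the single function $F$ in white noise of level $\tau$. For $R=\mathrm{TV}$ it is the taut string estimate [16]. Put $r(\tau,\alpha)=\mathbb E\|w\|^2$ and $\mathrm{df}(\tau,\alpha)=\mathbb E\,\xi(w)$, and consider the equations

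$$
\sigma^2=\tau^2\Big(1-\frac r\delta\Big),\qquad\lambda=\alpha\tau\Big(1-\frac{\mathrm{df}}\delta\Big).\tag{2.2}
$$

**Theorem 2.1.** *For every $\lambda>0$, (2.2) has a unique positive solution $(\tau,\alpha)$. The following limits hold in probability, uniformly over all minimizers and over $\lambda$ in any compact subset of $(0,\infty)$.*

*(a) **Components.** If $\varphi$ is bounded, measurable and uniformly $L^2$-Lipschitz in its last argument, then*
$$\frac1p\sum_j\varphi(R_j,f_j,\hat g_j)\to\mathbb E\,\varphi(R,F,\eta).$$

*(b) **Selection.** Let $T=\sup\{\langle F,g\rangle/\tau+\xi(g):R(g)\le1\}$. For every measurable set $\mathcal T$,*
$$\frac1p\#\{j:(R_j,f_j)\in\mathcal T,\ \hat g_j\ne0\}\to\mathbb P\big((R,F)\in\mathcal T,\ T>\alpha\big).$$

*(c) **Error.** Let $g^M$ be the projection of $g$ on the $L^2$ ball of radius $M$. As $n\to\infty$ and then $M\to\infty$,*
$$\frac1n\sum_j\|\hat g_j^M-f_j\|^2\to\tau^2-\sigma^2.$$
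*Without projection, $n^{-1}\sum_j\|\hat g_j-f_j\|^2\ge\tau^2-\sigma^2-o_{\mathbb P}(1)$.*

By uniformity, $\lambda$ may be chosen from the data within a compact range. Part (c) identifies $\tau^2$ as the limiting prediction error at a new observation, noise included, of the centered and projected fit.

### 2.3 False discoveries among stumps

Take $R=\mathrm{TV}$ and $\mathbb P(F\ne0)=\epsilon\in(0,1)$. Then
$$T=\sup_t\Big|B^\circ(t)+\frac1\tau\int_0^tF\Big|,$$
so each variable is in effect submitted to a Kolmogorov–Smirnov test with critical value $\alpha$. Write
$$\mathsf K(\alpha)=\mathbb P(\|B^\circ\|_\infty>\alpha)=2\sum_{m\ge1}(-1)^{m-1}e^{-2m^2\alpha^2}.$$
Let FDP be the fraction of selected variables with $f_j=0$, and TPP the fraction of variables with $f_j\ne0$ that are selected. Define
$$
q(u,\alpha)=\frac{(1-\epsilon)\mathsf K(\alpha)}{(1-\epsilon)\mathsf K(\alpha)+\epsilon u},\qquad\bar\alpha(u)=\frac{\sqrt{\delta/\epsilon}+\pi/\sqrt3}{2\sqrt u}.
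$$

**Theorem 2.2.** *Let $u=\mathbb P(T>\alpha\mid F\ne0)$.*

*(a) $(\mathrm{TPP},\mathrm{FDP})\to(u,q(u,\alpha))$, uniformly as in Theorem 2.1.*

*(b) For every law of $F$ and all $\sigma,\lambda>0$, the limiting FDP is at least $q(u,\bar\alpha(u))>0$.*

*(c) Fix $\delta$ and $u_0\in(0,1)$. Over all laws of $F$ and all $\sigma,\lambda$ for which $u\ge u_0$, the infimum of the limiting FDP is $\exp\{-(1+o(1))\delta/(2\epsilon u_0)\}$ as $\epsilon\to0$.*

Theorem 2.1(b) also quantifies, for this estimator, the known preference of tree methods for variables with many split points [25]. In a design that mixes continuous and balanced binary covariates, noise variables of the two kinds are selected with probabilities $\mathsf K(\alpha)$ and $\mathbb P(|B^\circ(1/2)|>\alpha)=2\Phi(-2\alpha)$. At $\alpha=1$ these are $0.270$ and $0.046$. Their ratio grows like $\sqrt{8\pi}\,\alpha$.

### 2.4 New ingredients and relation to earlier work

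Equations (2.2) have the form of the Lasso state evolution [1, 3]. For the Lasso under Gaussian designs, Su, Bogdan and Candès [26] found the sharp trade-off between FDP and TPP, uniformly in $\lambda$. We use their mixture of strong and weak effects to prove Theorem 2.2(c).

The closest work on additive models is that of Lahiry and Sur [12]. They assume that each component is a finite combination of orthonormal basis functions, with $O(n)$ functions in total, and they obtain the risk of the Lasso and ridge applied to the coefficients. Our theorem needs no truncation of the components, treats penalties on functions, and determines the selection errors. The floor in Section 3 comes from infinitely many scales, so a fixed finite basis cannot reveal it.

The Lasso theory for correlated Gaussian designs [2] requires a bounded condition number, which stumps do not have. The exact theory of boosting in [13] is developed for base learners that are linear in proportionally many features. Asymptotic equivalence of additive regression and white noise is proved in [9]. That result compares experiments, whereas our inflated noise level $\tau$ depends on the estimator.

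Our proof uses Gordon's comparison inequality [5, 28], the study of near-minimizers as in [17], and the Lindeberg method [8, 11, 18]. The main obstacle is that a few fitted components could be very large, and these admit no Gaussian replacement. We remove them by restricting the *dual* variable. The Gaussian correlation inequality [24] and concentration show that this restriction costs little; a similar use of Gaussian measure appears in discrepancy theory [23]. A multiplicative Lindeberg estimate then permits a union bound over the exceptional set.

## 3. Why Can't Stumps Be Exact?

### 3.1 The error floor

Let $R=\mathrm{TV}$. Define $\tau_\star^2$ as the infimum of $\tau^2$ over all $\sigma>0$ and $\lambda>0$. By Theorem 2.1(c), for every noise level and penalty,
$$\frac1n\sum_j\|\hat g_j-f_j\|^2\ge\tau_\star^2-\sigma^2-o_{\mathbb P}(1).$$
For the Lasso, the analogue of $\tau_\star$ is zero throughout the region below the Donoho–Tanner curve [3].

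**Theorem 3.1.** *(a) If $\mathbb P(F\ne0)>0$, then $\tau_\star>0$ for every $\delta<\infty$.*

*(b) Let $F$ equal a fixed step function with $k_0\ge1$ jumps with probability $\epsilon$, and zero otherwise. As $\epsilon\to0$ with $\delta$ fixed,*
$$\log\frac1{\tau_\star^2}=(1+o(1))\frac{\delta}{\epsilon k_0}.$$

The ratio $\delta/(\epsilon k_0)$ is the limiting number of observations per true stump.

### 3.2 An informal explanation

At noise level $\tau$, a jump can be located only to within a distance of about $\tau^2$. Total variation charges nothing for splitting the jump into a monotone staircase, so the fit follows the noise at every scale between $\tau^2$ and $1$. Logarithmic factors of this kind are known in univariate denoising [7]. Here the constant matters, and we show that each jump contributes $(1+o(1))\log(1/\tau^2)$ to the normalized risk.

In a univariate problem, this factor only slows convergence. In (1.1), the error in each component is noise for all the others, which forces $r<\delta$ in (2.2). Thus $\epsilon k_0\log(1/\tau^2)$ cannot much exceed $\delta$, however small $\sigma$ is.

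## 4. Discussion

We have determined the limiting components and selection errors of penalized additive regression, and found an error floor for stumps. The results have limits. The covariates are independent and the noise is Gaussian. The matching upper bound in Theorem 2.1(c) uses a projection, which changes a fraction of components that vanishes as $M\to\infty$. The curve in Theorem 2.2(b) is shown to be tight only on the logarithmic scale. Finally, greedy boosting is a different procedure from (1.1), and we do not know whether it has the same floor.

## Appendix A. Plan of the Proofs

We write "w.h.p." for "with probability tending to one". Unless stated otherwise, constants $c,C$ depend only on the model and on $\lambda$. A configuration $g=(g_1,\dots,g_p)$ is assumed to have finite penalty. We put $e=g-f$ and $|e|^2=\sum_j\|e_j\|^2$.

**Step 1.** We first study one component. At a solution of (2.2), put
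$$b=\lambda/\alpha,\qquad D=\delta b^2/2+\lambda\,\mathbb ER(\eta),\qquad\chi(g)=b\{\xi(g)-\langle w,g\rangle\}.$$

**Lemma A.1.** *The minimizer (2.1) exists and is unique. The variables $\|\eta\|$, $R(\eta)$ and $\xi(\eta)$ have all moments, locally uniformly in $(\tau,\alpha)$. Equations (2.2) have a unique positive solution, which is continuous in $\lambda$. Moreover:*

- *$\chi\le\lambda R$, with equality at $\eta$;*
- *$\eta\ne0$ if and only if $T>\alpha$, and $\mathbb P(T=\alpha)=0$;*
- *if $\eta=0$, then $\lambda R(g)-\chi(g)\ge b(\alpha-T)R(g)$ whenever $R(g)<\infty$.*

**Step 2.** We next show that a Gaussian surrogate of $L_\lambda$ grows away from its predicted minimizer. Let $\xi_j$ be independent copies of $\xi$, and build $\eta_j,\chi_j,T_j$ from $(R_j,f_j,\xi_j)$. Define
$$\bar\sigma(g)=\sqrt{\sigma^2+|e|^2/n},\qquad\Delta(g)^2=\frac1n\sum_j\|g_j-\eta_j\|^2,$$
$$A(g)=bn\bar\sigma(g)-b\sum_j\xi_j(e_j)-\frac{nb^2}2+\lambda\sum_jR_j(g_j),$$
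$$\Gamma(g)=c_0n\min(\Delta,\Delta^2)+\sum_j\{\lambda R_j(g_j)-\chi_j(g_j)\}.$$
Every term of $\Gamma$ is nonnegative.

**Lemma A.2.** *There is $c_0>0$ with the following property. For every $\gamma>0$ there is $\iota>0$ such that w.h.p., for all $g$,*
$$A(g)-\iota n(1+\bar\sigma(g))\ge pD+\Gamma(g)-\gamma n.$$

**Step 3.** The main work is to pass from the surrogate to $L_\lambda$.

**Lemma A.3.** *Let $\Psi(g)=p^{-1}\sum_j\psi(R_j,f_j,g_j)$, with $\psi$ measurable and $0\le\psi\le1$. Let $a\in\mathbb R$ and $\gamma\in(0,1]$. Suppose that w.h.p. $\Gamma(g)\ge\gamma n$ for all $g$ with $\Psi(g)\ge a$. Then for every $\kappa>0$, w.h.p.*
$$L_\lambda(g)\ge pD+\gamma n/2\quad\text{for all }g\text{ with }\Psi(g)\ge a+\kappa.$$

**Lemma A.4.** $\inf_gL_\lambda(g)\le pD+o_{\mathbb P}(n)$.

Appendix B proves the first two lemmas and Appendix C the other two. The theorems follow in Appendices D–F.

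We use three Gaussian facts.

1. *Gordon's inequality* [5, 28]. Let the matrix $G$ and the vectors $h,h'$ have independent standard normal entries. For finite index sets and any function $\phi$,
$$\mathbb P\big(\min_x\max_u\{u^\top Gx+\phi(x,u)\}<t\big)\le2\,\mathbb P\big(\min_x\max_u\{|x|\langle h,u\rangle+|u|\langle h',x\rangle+\phi(x,u)\}\le t\big).$$
2. *Gaussian correlation* [24]. The standard Gaussian measure of an intersection of symmetric convex sets is at least the product of their measures.
3. *Concentration.* Let $V$ be a $\sqrt v$-Lipschitz function of a standard Gaussian vector. Then $\mathbb Ee^{s(V-\mathbb EV)}\le e^{s^2v/2}$. Each tail at distance $t$ from the median has probability at most $e^{-t^2/(2v)}$, and the mean is within $\sqrt v$ of the median.

## Appendix B. One Component in White Noise

**Proof of Lemma A.1.** Given $\iota>0$, let $m$ be the least integer such that the modulus of continuity of $B^\circ$ at $1/m$ is at most $\iota$. This integer has all moments. Approximate $B^\circ$ by its linear interpolant of mesh $1/m$ and integrate by parts. With $A_\iota=m\iota$, this gives
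$$|\xi(g)|\le\iota\,\mathrm{TV}(g)+A_\iota\|g\|.\tag{B.1}$$

*The minimizer.* By (B.1), $\xi$ is $L^2$-continuous on the sublevel sets of $R$, and $R$ is bounded on the sublevel sets of the objective in (2.1). Sublevel sets of $R$ are compact by Helly's theorem. So $\eta$ exists, and it is unique by strict convexity.

Its optimality condition is $\chi\le\lambda R$ with equality at $\eta$. For $v=\eta/\tau$, the equality reads
$$\|v\|^2+\alpha R(v)=\langle F,v\rangle/\tau+\xi(v).\tag{B.2}$$
For $\iota<\alpha$, (B.1) then gives
$$\|v\|\le\|F\|/\tau+A_\iota,\qquad(\alpha-\iota)R(v)\le(\|F\|/\tau+A_\iota)^2.\tag{B.3}$$
This proves the moment bounds. Compactness, uniqueness and dominated convergence show that $r$ and $\mathrm{df}$ are continuous in $(1/\tau,\alpha)\in[0,\infty)\times(0,\infty)$. Their values $r_0,\mathrm{df}_0$ at $1/\tau=0$ are those for $F=0$.

*The statistic $T$.* The optimality condition holds at zero exactly when $T\le\alpha$. In that case $\chi(g)=b\{\xi(g)+\langle F,g\rangle/\tau\}\le bTR(g)$.

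Given $(R,F)$, the statistic $T$ is a convex function of $B^\circ$. By log-concavity of Gaussian measure, its distribution function is log-concave. This function is positive on $(0,\infty)$, because $T\le\|B^\circ+\tau^{-1}\int_0^\cdot F\|_\infty$ and the bridge has full support. It is therefore continuous there, and $\mathbb P(T=\alpha)=0$.

*Uniqueness in (2.2).* For $\tau,b>0$, consider
$$\delta\Big(\frac{b\tau}2+\frac{b\sigma^2}{2\tau}-\frac{b^2}2\Big)+\mathbb E\min_g\Big\{\frac{b\|g-F\|^2}{2\tau}-b\xi(g-F)+\lambda R(g)\Big\}.$$
This function is strictly convex in $\tau$ and strictly concave in $b$. With $\alpha=\lambda/b$, its partial derivatives are
$$\frac{b\delta}2\Big(1-\frac{\sigma^2}{\tau^2}-\frac r\delta\Big)\quad\text{and}\quad\delta\Big(\frac\tau2+\frac{\sigma^2}{2\tau}-b\Big)+\frac{\tau r}2-\tau\,\mathrm{df}.$$
Solutions of (2.2) are thus saddle points, and there is at most one. The expectation term alone is convex in $\tau$ with derivative $-br/2$, so $r$ is nonincreasing in $\tau$.

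*Existence.* As $\alpha\to\infty$, $v$ is eventually zero, uniformly in $\tau\ge\sigma$. By (B.3) and $\mathbb E\xi(F)=0$, both $r_0$ and $\mathrm{df}$ tend to zero.

Let $(\alpha_0,\infty)$ be the largest such interval on which $r_0<\delta$. On it, the first equation of (2.2) has a unique solution $\tau(\alpha)\ge\sigma$, continuous in $\alpha$. Let $\Lambda(\alpha)$ be the resulting right side of the second equation. Then $\Lambda(\alpha)\to\infty$ as $\alpha\to\infty$.

If $\alpha_0>0$, then $r_0(\alpha_0)=\delta$. Since $r\ge r_0$, we have $\tau(\alpha)\to\infty$ as $\alpha\downarrow\alpha_0$. By (B.2), $\mathrm{df}_0(\alpha_0)>\delta$, so $\Lambda$ takes negative values.

If $\alpha_0=0$, then (B.2) gives $\mathrm{df}\ge r+\mathbb E\langle F,w\rangle/\tau\ge r-\bar R\sqrt\delta/\tau$. Hence $\Lambda(\alpha)\le\alpha(\sigma+\bar R/\sqrt\delta)$, and this bound tends to zero with $\alpha$.

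In both cases the continuous function $\Lambda$ takes every positive value. It takes each only once, so its inverse is continuous. ∎

**Proof of Lemma A.2.** Put $x=(\sigma,(g-f)/\sqrt n)$ and $x_*=(\sigma,(\eta-f)/\sqrt n)$, where $\eta=(\eta_j)$. By (2.2), $|x_*|\to\tau$. The two vectors share their first coordinate, so
$$|x|^2|x_*|^2-\langle x,x_*\rangle^2\ge\sigma^2\Delta^2.$$
Using $1-\cos\ge\frac12\sin^2$, we get
$$|x|\ge\frac{\langle x,x_*\rangle}{|x_*|}+\frac{\sigma^2\Delta^2}{2|x_*|^2(|x_*|+\Delta)}.$$
Replace $|x_*|$ by $\tau$ in the first term and substitute in $A$. For a small enough $c_0$, uniformly in $g$,
$$A(g)\ge\Big\{\frac{bn\sigma^2}\tau-\frac{nb^2}2+\sum_j\chi_j(f_j)\Big\}+\Gamma(g)+c_0n\min(\Delta,\Delta^2)-o_{\mathbb P}(n)(1+\Delta).$$
Since $\mathbb E\chi(F)=\lambda\mathbb ER(\eta)-b\tau(\mathrm{df}-r)$, equations (2.2) show that the braces equal $pD+o_{\mathbb P}(n)$.

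Finally, $\bar\sigma\le|x_*|+\Delta$, and $c_0\min(\Delta,\Delta^2)-\iota\Delta\ge-\iota$ for $\iota\le c_0$. The claim follows. ∎

## Appendix C. From the Surrogate to the Actual Design

We state three auxiliary lemmas, whose proofs are in Section C.1.

**Lemma C.1.** *(a) W.h.p., $|Xe|^2\le C\sum_j\mathrm{TV}(e_j)^2$ for all $e$.*

*(b) For all $M,\iota>0$ there is $\theta>0$ such that w.h.p. $\sum_i|(Xe)_i|\le\iota n$ whenever $\mathrm{TV}(e_j)\le M$ and $\|e_j\|\le\theta$ for every $j$.*

Let $h\sim N(0,I_n)$ be independent of everything else. For a bounded function $\pi$, put
$$H(e,u)=\langle u,\sigma z-Xe\rangle-\tfrac12|u|^2+\pi(e),$$
$$H^{\rm a}(e,u)=\Big\langle u,\sigma z+\frac{|e|}{\sqrt n}h\Big\rangle-\frac{|u|}{\sqrt n}\sum_j\xi_j(e_j)-\tfrac12|u|^2+\pi(e).$$

**Lemma C.2.** *Fix $M,K,\rho_1,\rho_2,\iota>0$. There are events $E_n$, with $\mathbb P(E_n)\to1$, such that the following holds for large $n$, uniformly over nonrandom $\pi$, $t$ and nonempty sets*
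$$\mathcal E\subset\{e:\max_j\mathrm{TV}(e_j)\le M,\ |e|\le\rho_1\sqrt n\},\qquad\mathcal U\subset\{u:|u|_\infty\le K,\ |u|\le\rho_2\sqrt n\}.$$

*(i) If $\mathbb P(\inf_{\mathcal E}\sup_{\mathcal U}H^{\rm a}\ge t)\ge0.9$, then*
$$\mathbb P\Big(E_n\cap\big\{\inf_{\mathcal E}\sup_{\mathcal U}H\le t-\iota n\big\}\Big)\le\exp\Big(-\frac{\iota^2n}{100\rho_2^2(\sigma^2+\rho_1^2)}\Big).$$

*(ii) If $\mathbb P(\sup_{\mathcal U}\inf_{\mathcal E}H^{\rm a}\le t)\ge0.9$, the same bound holds for $E_n\cap\{\sup_{\mathcal U}\inf_{\mathcal E}H\ge t+\iota n\}$.*

*If every $e\in\mathcal E$ vanishes on an index set $J$, then $\mathcal U$ may depend on the columns $X_J$, provided the hypothesis holds conditionally on them.*

For $J\subset\{1,\dots,p\}$, let $\mathcal U_J$ be the set of $u\perp\mathbf 1$ with $|u|_\infty\le K$, $|u|\le2b\sqrt n$, and
$$\Big|n^{-1/2}\sum_iu_i\,g(X_{ij})\Big|\le\lambda\,\mathrm{TV}(g)\quad\text{for all components }g\text{ and all }j\in J.\tag{C.1}$$

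**Lemma C.3.** *For every $\iota>0$ there are $K,\beta_0>0$ with the following property. With probability tending to one, uniformly over $|J|\le\beta_0n$ and over the values of $X_J$, there are vectors $z',h'$ such that*
$$|z-z'|\le\iota\sqrt n,\qquad|h-h'|\le\iota\sqrt n,\qquad b(a_1z'+a_2h')\in\mathcal U_J\ \text{ whenever }a_1^2+a_2^2=1.$$

In the next two proofs, $\pi(e)=\lambda\sum_jR_j(f_j+e_j)$, and Lemma C.2 is applied conditionally on the pairs $(R_j,f_j)$.

**Proof of Lemma A.3.** Suppose that $\Psi(g)\ge a+\kappa$ and $L_\lambda(g)<pD+\gamma n/2$. The numbers $t_j=R_j(g_j)$ then satisfy $\sum_jt_j\le C_1p$.

*Choosing a scale.* Let $\ell$ be a large integer, to be fixed last. Summing geometric series gives
$$\sum_{M\in\{2^\ell,\dots,2^{2\ell-1}\}}\Big(M\,\#\{j:t_j>M\}+\frac1M\sum_{t_j\le M}t_j^2\Big)\le4C_1p.$$
So for one of these $\ell$ dyadic values of $M$, the set $J=\{j:t_j>M\}$ obeys
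$$|J|\le\frac{4C_1p}{\ell M},\qquad\sum_{j\notin J}t_j^2\le\frac{4C_1Mp}\ell.\tag{C.2}$$

Replace $g_j$ by $f_j$ for $j\in J$. Call the result $g'$, and let $e'=g'-f$. For large $\ell$, $e'$ lies in the set $\mathcal E_{M,J}$ defined by
$$e'_J=0,\quad\max_j\mathrm{TV}(e'_j)\le2M,\quad|e'|^2\le\frac{C_2Mn}\ell,\quad\sum_jR_j(g'_j)\le C_1p,\quad\Psi(g')\ge a.$$
For $u\perp\mathbf 1$ we have $L_\lambda(g)\ge H(e,u)$. By (C.1), the penalty on $J$ pays for the components that were removed:
$$L_\lambda(g)\ge\sup_{u\in\mathcal U_J}H(e',u)-2\lambda\bar R|J|.$$
For large $\ell$, it follows that
$$\inf_{\mathcal E_{M,J}}\sup_{\mathcal U_J}H\le pD+5\gamma n/8.\tag{C.3}$$

*The surrogate.* Now fix $M$ and $J$, and take any $e=g-f\in\mathcal E_{M,J}$. With $z',h'$ from Lemma C.3, put
$$x=\frac{\sigma z+|e|h/\sqrt n}{\bar\sigma(g)},\qquad u=b\,\frac{\sigma z'+|e|h'/\sqrt n}{\bar\sigma(g)}\in\mathcal U_J.$$
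Uniformly in $e$, we have $|x|=(1+o_{\mathbb P}(1))\sqrt n$ and $|u-bx|\le2b\iota\sqrt n$. By (B.1) and Cauchy–Schwarz, w.h.p. $|\sum_j\xi_j(e_j)|\le Cn(1+\bar\sigma)$. Hence
$$H^{\rm a}(e,u)\ge A(g)-C\iota n(1+\bar\sigma(g)),$$
where $C$ does not depend on $M,J,K,\ell$.

Choose $\iota$ small, and then $K$ and $\beta_0$ from Lemma C.3. For large $\ell$, Lemma A.2 and the hypothesis on $\Gamma$ give
$$\inf_{\mathcal E_{M,J}}\sup_{\mathcal U_J}H^{\rm a}\ge pD+7\gamma n/8.$$
The events on $(R_j,f_j,\xi_j)$ used here do not depend on $J$. So, for $(R_j,f_j)_j$ in a set of probability tending to one, this bound has conditional probability at least $0.9$ for every $M$, $J$ and $X_J$.

*The union bound.* Apply Lemma C.2(i) with gap $\gamma/4$, $\rho_1^2=C_2M/\ell$ and $\rho_2=2b$. Intersected with $E_n$, the event (C.3) has probability at most $\exp(-c\gamma^2\ell n/M)$. By (C.2), the number of possible sets $J$ is at most
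$$\exp\Big(\frac{Cn\log(\ell M)}{\ell M}\Big)\le\exp(C'n/M),$$
because $M<4^\ell$. The constants do not depend on $\ell$. Fix $\ell$ so large that $c\gamma^2\ell>C'$. The union over $J$ and over the finitely many $M$ then has vanishing probability. ∎

**Proof of Lemma A.4.** Fix $\iota>0$. For each penalty, take a fine finite net of the totally bounded set $\{(g,R(g)):R(g)\le M\}$. Let $\mathcal S_R$ consist of its first coordinates together with zero. Round $\eta$ to this net when $R(\eta)\le M$, and to zero otherwise. Call the result $\eta^\flat$.

By Lemma A.1 and (B.1), a large $M$ and a fine net make
$$\mathbb E\|\eta^\flat-\eta\|^2,\qquad|\mathbb E\xi(\eta^\flat-\eta)|,\qquad|\mathbb ER(\eta^\flat)-\mathbb ER(\eta)|$$
as small as we wish.

Let $\mathcal E=\prod_j(\operatorname{conv}\mathcal S_{R_j}-f_j)$, $\mathcal U=[-K,K]^n$ and $e^\flat=\eta^\flat-f$. Then
$$\sup_{\mathcal U}\inf_{\mathcal E}H^{\rm a}\le\frac12\Big(\Big|\sigma z+\frac{|e^\flat|}{\sqrt n}h\Big|-\frac1{\sqrt n}\sum_j\xi_j(e_j^\flat)\Big)_+^2+\pi(e^\flat).$$
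Since $\tau-\tau\,\mathrm{df}/\delta=b$, the right side is w.h.p. at most $pD+\iota n$.

Let $\rho_K(x)=\max_{|u|\le K}(ux-u^2/2)$ be Huber's loss. Lemma C.2(ii) and the minimax theorem give, w.h.p.,
$$\min_{e\in\mathcal E}\Big\{\sum_i\rho_K\big((\sigma z-Xe)_i\big)+\pi(e)\Big\}\le pD+2\iota n.$$

It remains to replace $\rho_K$ by the square. Compare a minimizer of this problem with a minimizer computed without row $i$. Adding the two optimality inequalities shows that the first has an $i$th residual no larger in absolute value than the second. The second is independent of row $i$ and has bounded centered components. Its residual therefore has fourth moment at most $C(M)$, whatever $K$ is.

Since $x^2/2-\rho_K(x)\le x^4/K^2$, Markov's inequality gives
$$\limsup_n\mathbb P(\inf L_\lambda>pD+3\iota n)\le C(M)/(\iota K^2).$$
Let $K\to\infty$. ∎

### C.1 Proofs of the auxiliary lemmas

**Proof of Lemma C.1.** Every component satisfies $g(x)=\int(1\{x\ge t\}-1+t)\,dg(t)$. Hence
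$$\Big|\sum_iu_ig(X_{ij})\Big|\le\mathrm{TV}(g)\,Y_j(u),\qquad Y_j(u)=\sup_t\Big|\sum_iu_i(1\{X_{ij}\ge t\}-1+t)\Big|.\tag{C.4}$$

(a) For a unit vector $u$, symmetrization and Doob's inequality give $\mathbb EY_j\le4$. Bounded differences give $\mathbb P(Y_j>4+s)\le e^{-2s^2}$. Thus $\mathbb Ee^{Y_j^2/2}\le C$, and
$$\mathbb P\Big(\sum_jY_j(u)^2>C'n\Big)\le C^pe^{-C'n/2}.$$
The map $u\mapsto(\sum_jY_j(u)^2)^{1/2}$ is a seminorm. For large $C'$, a $1/2$-net of size $5^n$ bounds it w.h.p. by $2\sqrt{C'n}$ on the whole sphere. Now use (C.4) and Cauchy–Schwarz.

(b) For a set $I$ of rows, let $\omega_j(I)$ be the supremum of $|n^{-1/2}\sum_{i\in I}g(X_{ij})|$ over $\mathrm{TV}(g)\le M$, $\|g\|\le\theta$. Let $\omega_j$ denote its value for all rows. Jensen's inequality gives $\mathbb Ee^{s\omega_j(I)}\le\mathbb Ee^{s\omega_j}$ for $s>0$.

A ball of bounded variation is a Donsker class [29], so $\omega_j\to0$ in probability as $n\to\infty$ and then $\theta\to0$. By (a), $\omega_j$ has uniformly sub-Gaussian tails. Given $s$, we can therefore choose $\theta$ so that $\mathbb Ee^{s\omega_j}\le2$ for large $n$.

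Since $\sum_i|(Xe)_i|\le2\max_I\sum_j\omega_j(I)$, the probability of failure is at most $2^{n+p}e^{-s\iota n/2}$. Take $s$ large. ∎

**Proof of Lemma C.2.** We prove (i). Part (ii) is the same argument for $-H$, with the roles of $e$ and $u$ exchanged.

*Discretization.* Let $\mathcal S$ be a finite $\theta$-net in $L^2$ of the ball $\{\mathrm{TV}\le M\}$, containing zero. Round each $e_j$ to $\mathcal S$, keeping zeros. Round each $u_i$ toward zero in $\theta\mathbb Z$. At each rounded point, replace $\pi$ by its infimum over the preimage. The new index sets have at most $e^{C_3n}$ points.

Let $V$ be the min–max value of the rounded problem. Choose $\theta$ small, and let $E_n$ be the event that $|z|\le2\sqrt n$ and that both parts of Lemma C.1 hold, with (b) applied at variation $2M$ and a small enough tolerance. On $E_n$, rounding changes the value of the problem for $H$ by less than $\iota n/4$. By (B.1) and the law of large numbers, the same holds w.h.p. for $H^{\rm a}$. Neither event depends on $\mathcal E,\mathcal U,\pi$.

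*The Gaussian design.* Let $V_G$ be the value obtained by replacing $e_j(X_{ij})$ with $\xi_{ij}(e_j)$, for independent white noises $\xi_{ij}$. Express these in an orthonormal basis of $\operatorname{span}\mathcal S$. Gordon's inequality, applied conditionally on $z$, shows that the median of $V_G$ is at least $t-\iota n/4$.

For small $\theta$, $V_G$ is $\sqrt v$-Lipschitz in all its Gaussian variables, with $v=3\rho_2^2(\sigma^2+\rho_1^2)n$. So for fixed $s>0$,
$$\log\mathbb Ee^{-sV_G}\le-s(t-\iota n/4)+s^2v/2+o(n).\tag{C.5}$$

*Replacement.* The smoothed value
$$V_\beta=-\frac1\beta\log\sum_e\Big(\sum_ue^{\beta H(e,u)}\Big)^{-1}$$
is within $\iota n/8$ of the min–max value, for every design, once the constant $\beta$ is large.

Regard $\Omega=e^{-sV_\beta}$ as a function of one block $x=(g(X_{ij}))_{g\in\mathcal S}$. Each $H(e,u)$ is affine in $x$ with slope at most $K/\sqrt n$. Hence the derivatives of $\Omega$ of order $m\le3$ are bounded by $C_4n^{-m/2}\Omega$, and $\Omega(x)\le\Omega(0)e^{C_4|x|/\sqrt n}$. Here $C_4$ depends only on the fixed parameters.

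The block and its Gaussian substitute are centered and have the same covariance. Conditionally on all other variables, Taylor's formula shows that both expectations of $\Omega$ equal
$$\Omega(0)\{1+a_n+O(n^{-3/2})\},$$
with the same $a_n=O(1/n)$. One replacement thus multiplies $\mathbb E\Omega$ by $1+O(n^{-3/2})$. All $np$ replacements multiply it by $e^{O(\sqrt n)}$.

By (C.5) and Markov's inequality,
$$\log\mathbb P(V\le t-3\iota n/4)\le-s\iota n/4+s^2v/2+o(n).$$
The constant choice $s=\iota n/(4v)$ gives the stated bound. This last estimate does not involve $E_n$, and it holds conditionally on any unused columns. ∎

**Proof of Lemma C.3.** Let $\mathcal V$ be the set of $x\in\mathbb R^n$ that satisfy two conditions. First, $|x|_\infty\le K/(4b)$. Second, for each $j\in J$, all partial sums of $x-\bar x\mathbf 1$ in the order of the $j$th covariate are at most $\alpha\sqrt n/2$ in absolute value.

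For a standard Gaussian $x$, these partial sums have the joint law of $\sqrt nB^\circ(i/n)$, $i\le n$. By Gaussian correlation,
$$\mathbb P(z\in\mathcal V)\ge\{1-\mathsf K(\alpha/2)\}^{|J|}\{1-2\Phi(-K/(4b))\}^n\ge e^{-\iota^2n/32}$$
for large $K$ and small $\beta_0$. By concentration, the distance from $z$ to $\mathcal V$ has median at most $\iota\sqrt n/4$, and w.h.p. it is at most $\iota\sqrt n/2$.

Let $z'$ be the projection of $z$ on $\mathcal V$, centered to have mean zero. Define $h'$ in the same way. Then w.h.p. $|z-z'|\le\iota\sqrt n$. Also $|z'|\le|z|$ and $|z'|_\infty\le K/(2b)$, and likewise for $h'$.

So $u=b(a_1z'+a_2h')$ w.h.p. meets both norm bounds in the definition of $\mathcal U_J$. Its partial sums are at most $b\alpha\sqrt n=\lambda\sqrt n$. As $u\perp\mathbf 1$, (C.4) gives (C.1). ∎

## Appendix D. Proof of Theorem 2.1

Fix $\lambda$ and $\kappa>0$. We show that w.h.p. the averages in (a) and (b) are within $2\kappa$ of their predicted values at $\lambda$, for every minimizer $\hat g$ of every $L_{\lambda'}$ with $\lambda'$ near $\lambda$. This gives pointwise convergence and continuity of the limits. A finite cover then gives uniformity.

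Comparison with $f$ shows that w.h.p. all these minimizers satisfy $\sum_jR_j(\hat g_j)\le Cn$. By Lemma A.4,
$$L_\lambda(\hat g)\le pD+C|\lambda-\lambda'|n+o_{\mathbb P}(n).\tag{D.1}$$

**(a)** We may assume $0\le\varphi\le1$. Take $\psi=\varphi$ and $a=\mathbb E\varphi(R,F,\eta)+\kappa$. By the law of large numbers and the Lipschitz property, w.h.p. $\Psi(g)\ge a$ forces $\Delta(g)$ to exceed a positive constant. So Lemma A.3 applies with some $\gamma>0$.

By (D.1), $\Psi(\hat g)<a+\kappa$ when $|\lambda-\lambda'|$ is small. The same argument for $1-\varphi$ gives the lower bound.

**(b)** For the lower bound, apply the preceding argument to $1_{\mathcal T}\min(1,\|g\|/\zeta)$ with $\zeta$ small. The upper bound must also exclude many tiny nonzero components. Take
$$\psi=1\{(R,f)\in\mathcal T,\ R(g)\ge\zeta\},\qquad a=\mathbb P((R,F)\in\mathcal T,\ T>\alpha)+\kappa.$$
Choose $\iota>0$ with $\mathbb P(\alpha-\iota<T\le\alpha)<\kappa/4$. W.h.p., every $g$ with $\Psi(g)\ge a$ has at least $\kappa p/2$ indices for which $R_j(g_j)\ge\zeta$ and $T_j\le\alpha-\iota$. Lemma A.1 then gives $\Gamma(g)\ge b\iota\zeta\kappa p/2$. So Lemma A.3 applies with $\gamma=c_\kappa\zeta$, where $c_\kappa$ does not depend on $\zeta$.

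Rescale every component with $0<R_j(\hat g_j)<\zeta$ so that its penalty equals $\zeta$, and call the result $\tilde g$. Then $\Psi(\tilde g)$ is exactly the proportion in (b).

Hold the intercept fixed. At $\hat g$, the derivative of the objective for $\lambda'$ along the rescaling of any nonzero component is zero. The penalty is linear along such rescalings. By Lemma C.1(a),
$$L_{\lambda'}(\tilde g)-L_{\lambda'}(\hat g)\le\tfrac12|X(\tilde g-\hat g)|^2\le C\zeta^2n.$$
Thus
$$L_\lambda(\tilde g)\le pD+C(\zeta^2+|\lambda-\lambda'|)n+o_{\mathbb P}(n).$$
Choose $\zeta$ small and then $|\lambda-\lambda'|$ small. The right side is w.h.p. below $pD+c_\kappa\zeta n/2$, and so $\Psi(\tilde g)<a+\kappa$.

**(c)** Apply (a) to $\|g^M-f\|^2$ and to $\min(\|g-f\|^2,M)$. Let $M\to\infty$, using the moment bounds of Lemma A.1 and $\mathbb E\|\eta-F\|^2=\delta(\tau^2-\sigma^2)$. ∎

## Appendix E. Proof of Theorem 2.2

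Part (a) is Theorem 2.1(b), applied to $\{F=0\}$ and to its complement.

For (b), put $S(t)=B^\circ(t)-\int_0^tw$, so that $\chi(g)=-b\int S\,dg$. The optimality condition becomes
$$|S|\le\alpha\ \text{ everywhere},\qquad|S|=\alpha\ \text{ on the support of }d\eta.\tag{E.1}$$
As $w$ is centered, $|\int_0^tw|\le\|w\|/2$. So $\eta\ne0$ implies $\alpha\le\|B^\circ\|_\infty+\|w\|/2$.

Take $L^2$ norms on this event, conditionally on $F\ne0$. We have $\mathbb E\|B^\circ\|_\infty^2=\pi^2/12$, and $\epsilon\,\mathbb E(\|w\|^2\mid F\ne0)\le r<\delta$. This gives $\alpha\le\bar\alpha(u)$, which proves (b).

In particular, the limiting FDP is at least $(1-\epsilon)\mathsf K(\bar\alpha(u_0))$ whenever $u\ge u_0$. This is the lower bound in (c).

For the upper bound we mix strong and weak effects, as in [26]. Fix a small $\iota>0$, set $\tau=1$, and define $\alpha$ by
$$4\epsilon u_0\alpha^2(1+\iota)^4=\delta.$$
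Given $F\ne0$, let $F=a(1\{t\ge1/2\}-1/2)$. Take $a=4\alpha(1+\iota)$ with probability $u_0(1+\iota)$, and $a=1$ otherwise.

Let $\epsilon\to0$, so that $\alpha\to\infty$. A strong effect has $T\ge\alpha(1+\iota)-|B^\circ(1/2)|$. Hence $u\ge u_0$ eventually.

The map $F\mapsto F-\eta$ is the identity minus a proximal map, so it is nonexpansive. Therefore $\|w\|\le\|F\|+\|w_0\|$, where $w_0$ is the value of $w$ for $F=0$. Since $r_0(\alpha)\to0$, we get $r\le\delta/(1+\iota)+o(1)$. Also, (B.1) and (B.3), used with tolerance $1$, give $\mathrm{df}=O(\epsilon\alpha)+o(1)\to0$.

Thus (2.2) defines positive $\sigma$ and $\lambda$. For these values the limiting FDP is at most $2e^{-2\alpha^2}/(\epsilon u_0)$. Let $\iota\to0$. ∎

## Appendix F. Proof of Theorem 3.1

Extend $B$ to the real line. Let $N$ be the least concave majorant on $[0,\infty)$ of a standard Brownian motion $W$, and let $N'$ be its right derivative. We use the following facts [6].

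The function $N$ is increasing and inherits Brownian scaling. The measure $-dN'$ is carried by $\{N=W\}$. The variable $tN'(t)^2$ has the law of $\arg\max_{s\ge0}\{W(s)-s\}$, whose mean is $1/2$.

Brownian scaling is ergodic. So for fixed $c_1$ and $\nu\to0$,
$$\int_\nu^{c_1}N'(t)^2dt=\big(\tfrac12+o_{\mathbb P}(1)\big)\log\frac1\nu.\tag{F.1}$$
Also $N(1)\le1+\max_s\{W(s)-s\}$, which has exponential tails.

For a fixed function $F$, let $r_F$ and $\mathrm{df}_F$ be the expectations over $\xi$ alone. Put $\mathcal L=\log(1/\tau^2)$.

**Lemma F.1.** *If $F\ne0$, then $\inf_\alpha r_F(\tau,\alpha)\to\infty$ as $\tau\to0$. If $F$ is a step function with $k_0$ jumps, then $\inf_\alpha r_F\ge(k_0-o(1))\mathcal L$.*

**Lemma F.2.** *If $F$ is a step function with $k_0$ jumps and $\tau\le1$, then $r_F$ and $\mathrm{df}_F$ are at most $k_0\mathcal L+C(F,\alpha)$.*

**Proof of Theorem 3.1.** Every solution of (2.2) has $r<\delta$. Lemma F.1 and Fatou's lemma give (a). The same lemma gives $\limsup_{\epsilon\to0}\epsilon\log(1/\tau_\star^2)\le\delta/k_0$.

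Conversely, fix $\iota\in(0,1/2)$ and choose $\alpha$ with $r_0(\alpha),\mathrm{df}_0(\alpha)\le\iota\delta$. Define $\tau$ by $\epsilon k_0\mathcal L=(1-2\iota)\delta$. By Lemma F.2, both $r$ and $\mathrm{df}$ are at most $(1-\iota)\delta+O(\epsilon)$. For small $\epsilon$, (2.2) therefore defines positive $\sigma$ and $\lambda$, and $\tau_\star\le\tau$. Let $\iota\to0$. ∎

### F.1 Proofs of the auxiliary lemmas

**Proof of Lemma F.1.** Fix an interval $[t_0-c_1,t_0+c_1]\subset(0,1)$ and let $\nu<c_1$. Suppose that $\eta$ is not constant on $(t_0-\nu,t_0+\nu)$. By (E.1), for some sign $s$, the function $sS$ attains its maximum at a point $t_0+x_1$ with $|x_1|<\nu$.

Put $W(x)=s\{B(t_0+x)-B(t_0)\}$ and $\tilde w=w+B(1)$. For $\nu<x\le c_1$,
$$W(x)-W(x_1)\le s\int_{x_1}^x\tilde w(t_0+y)\,dy.$$
Integrate against $-dN'(x)$ over $(\nu,c_1]$, and write $I_\nu=\int_\nu^{c_1}N'^2$. Since $W=N$ on the support of this measure, the left side becomes
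$$I_\nu+\{N(\nu)-W(x_1)\}N'(\nu)-\{N(c_1)-W(x_1)\}N'(c_1).$$
By scaling, this is $I_\nu+O_{\mathbb P}(1)$, uniformly in $x_1$ and $s$.

The right side becomes
$$s\int_{x_1}^{c_1}\tilde w(t_0+y)\,\phi(y)\,dy,\qquad\phi(y)=N'(y\vee\nu)-N'(c_1),$$
and $\int_{x_1}^{c_1}\phi^2\le I_\nu+2\nu N'(\nu)^2$. By Cauchy–Schwarz and (F.1), the integral of $\tilde w^2$ over $[t_0+x_1,t_0+c_1]$ is at least $(\frac12-o_{\mathbb P}(1))\log(1/\nu)$.

The same argument applies to the left of $t_0+x_1$. Therefore
$$\int_{t_0-c_1}^{t_0+c_1}\tilde w^2\ge(1-o_{\mathbb P}(1))\log(1/\nu),\tag{F.2}$$
and the error term does not depend on $\tau$ or $\alpha$. Note that $\|\tilde w\|^2=\|w\|^2+B(1)^2$.

For $F\ne0$, choose $t_0\in(0,1)$ in the support of $dF$. If $\eta$ is constant on $(t_0-\nu,t_0+\nu)$, then $\|w\|^2\ge c(F,\nu)/\tau^2$ with $c(F,\nu)>0$. Otherwise (F.2) holds. Letting $\tau\to0$ and then $\nu\to0$ proves the first claim.

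For a step function, take disjoint intervals around the jumps and set $\nu=\tau^2\mathcal L^2$. If $\eta$ is constant within distance $\nu$ of some jump, then $\|w\|^2\ge c\mathcal L^2$. Otherwise, sum (F.2) over the $k_0$ jumps. In either case $\|w\|^2\ge(k_0-o_{\mathbb P}(1))\mathcal L$, and Fatou's lemma finishes the proof. ∎

**Proof of Lemma F.2.** With $w=(g-F)/\tau$, define
$$Q(\alpha)=2\,\mathbb E\max_g\Big\{\xi(w)-\tfrac12\|w\|^2-\frac\alpha\tau\big(\mathrm{TV}(g)-\mathrm{TV}(F)\big)\Big\}.$$
The maximizer is $\eta$. Strong concavity and comparison with $g=F$ give $r_F\le Q(\alpha)$. Equivalently,
$$\frac\alpha\tau\,\mathbb E\{\mathrm{TV}(\eta)-\mathrm{TV}(F)\}\le\mathrm{df}_F-r_F.$$
Inserting the same $\eta$ in $Q(\alpha/2)$ then gives $\mathrm{df}_F\le Q(\alpha/2)$. So it suffices to prove $Q(\alpha)\le k_0\mathcal L+C(F,\alpha)$ for every $\alpha$.

*A dual bound.* Let $F$ have jumps $a_i$ at points $t_i$. Suppose that $S(0)=S(1)=0$, that $|S|\le\alpha$, and that $Z=B-S$ is absolutely continuous on $[0,1]$. Then $\xi(w)=\langle Z',w\rangle-\int S\,dw$, and consequently
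$$Q(\alpha)\le\mathbb E\|Z'\|^2+\frac2\tau\sum_i|a_i|\,\mathbb E\{\alpha+\operatorname{sgn}(a_i)S(t_i)\}.\tag{F.3}$$
We now construct such an $S$.

*Near a jump.* Let $\iota=\alpha/4$. Let $c_1$ be one third of the smallest spacing among $0$, $1$ and the $t_i$. At $t_i$, put $s=-\operatorname{sgn}(a_i)$ and
$$W_\pm(x)=s\{B(t_i\pm x)-B(t_i)\},$$
with concave majorants $N_\pm$.

Let $\rho$ be the largest number of the form $2^{-m}\le c_1$ at which the modulus of continuity of $B$ on $[0,1]$ and all the majorants are at most $\iota$. The tail bounds for these variables give $\mathbb E\rho^{-2}<\infty$.

Let $\nu=\min(\tau^2,\rho)$. Obtain $\tilde N_\pm$ from $N_\pm$ by replacing it on $[0,\nu]$ with its tangent at $\nu$. For $0\le x\le\rho$, define
$$sS(t_i\pm x)=\alpha+W_\pm(x)-\tilde N_\pm(x)-\tilde N_\mp(0)-\iota x/\rho.$$
The two definitions agree at $x=0$. They give $0\le sS\le\alpha$ throughout the window, and $sS\le\alpha-\iota$ at its ends. Moreover,
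$$\alpha-sS(t_i)\le N_+(\tau^2)+N_-(\tau^2),$$
which has mean $O(\tau)$. So the last term of (F.3) is $O(1)$.

On each half-window, $|Z'|=\tilde N_\pm'+\iota/\rho$. Its squared integral is at most
$$\frac{4\iota^2}\rho+\tau^2N_\pm'(\tau^2)^2+\int_{\tau^2}^1N_\pm'(x)^2dx.$$
This has mean $\mathcal L/2+O(1)$.

*Between the windows.* Each remaining interval has length at least $c_1$. The values of $S$ at its ends are already fixed, and are at most $\alpha-\iota$ in absolute value. On it, let $S$ be the linear interpolation of these values, plus the difference between $B$ and its piecewise linear interpolant with mesh in $[\rho/2,\rho]$. Then $|S|\le\alpha$ and $|Z'|\le2\iota/\rho+2\alpha/c_1$. These intervals contribute $O(1)$ to $\mathbb E\|Z'\|^2$.

There are $2k_0$ half-windows, so (F.3) gives $Q(\alpha)\le k_0\mathcal L+O(1)$. ∎
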